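\documentclass[10pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\F{{\mathcal F}}
\def\S{{\mathcal S}}
\def\1{{\mathbf 1}}
\def\Qset{{\mathcal Q}}

\title{A Short Proof that the Powers and the Primes are Universally $L^1$-Bad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of LaVictoire's theorem, which extends that of Buczolich and Mauldin on the squares: ergodic averages along the $d$th powers ($d>1$) or the primes satisfy no weak $(1,1)$ maximal inequality, even along a subsequence. We also obtain his general criterion, under weaker hypotheses. The proof repeatedly improves a single periodic function. It needs no families of independent random variables and no theorems on the Poisson spacing of residues.
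\end{abstract}

\section{Introduction}

Fix an increasing sequence $\{n_k\}$ of positive integers. If $\tau$ is a measure-preserving transformation of a probability space $(X,\F,\mu)$ and $f\in L^1(X)$, write
$$A_Nf(x):=\frac1N\sum_{k=1}^N f(\tau^{n_k}x).$$
The sequence is called \emph{universally $L^1$-bad} if each non-atomic ergodic system carries an integrable $f$ whose averages $A_Nf$ diverge on a set of positive measure. It is \emph{persistently} so if this remains true whenever $N$ is confined to a given infinite set $\S\subset\N$.

For $f\in L^p$ with $p>1$, the averages along the $d$th powers and along the primes converge almost everywhere, by the work of Bourgain \cite{B1,B2} and Wierdl \cite{W}. Buczolich and Mauldin \cite{BM} showed that the squares are nevertheless universally $L^1$-bad. LaVictoire \cite{L} developed their construction into a general criterion, from which he deduced the following two results.

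\begin{theorem}[LaVictoire]\label{thm:arith}
Let $\{n_k\}$ be the sequence of $d$th powers, where $d>1$ is an integer, or the sequence of primes. For every $C>0$ and every infinite $\S\subset\N$, there are a system $(X,\F,\mu,\tau)$ and a function $f\in L^1(X)$ with
\begin{equation}\label{eq:weak}
\Big\|\sup_{N\in\S}|A_Nf|\Big\|_{1,\infty}>C\|f\|_1.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:bad}
Each of these sequences is persistently universally $L^1$-bad.
\end{corollary}

The proofs in \cite{BM,L} use a double induction to build many functions whose averages dominate pairwise independent random variables of a prescribed distribution, and then apply the law of large numbers. We know of no simpler treatment in the literature. The recent results of Fragkos, Mousavi and Stokolosa \cite{FMS} on short intervals and of Mousavi \cite{M} on squares of primes both rest on \cite{L}.

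Here we give a short proof of LaVictoire's criterion and of Theorem \ref{thm:arith}. We keep the basic operation of Buczolich and Mauldin, in the form it takes in \cite[Sections 6--7]{L}: delete a function on a thickened set of residues, and repair the loss with a second, highly concentrated function. The new observation is that the repair can be made at a discount. An extremal argument then takes the place of the independent families.

The general theorem uses no arithmetic beyond the Chinese remainder theorem. To apply it we use the equidistribution of the primes in the reduced classes of a fixed modulus, the divergence of $\sum 1/p$, and the Cauchy--Davenport inequality. The theorems of Hooley \cite{H} and of Granville and Kurlberg \cite{GK}, on which \cite{L} depends, are not needed.

Section 2 describes the idea informally. Section 3 states the general theorem and derives its consequences. Section 4 reduces that theorem to one inductive step, which is proved in Sections 5 and 6. Section 7 compares the argument with the earlier one.

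We identify sets and functions on $\Z_t=\Z/t\Z$ with $t$-periodic sets and functions on $\Z$. We write $\P$ for density and $\E$ for mean value; neither depends on the choice of period. On $\Z$ and $\Z_t$ the transformation is always $\tau x=x+1$. The symbol $\Pr$ refers to auxiliary random choices.

\section{Outline of the Argument}

This section is motivation only. Say that a periodic $f\ge0$ is a \emph{cover} if its maximal function along the squares is at least $1$ everywhere. We want to show that the infimum $c$ of the means of covers is zero.

Let $q$ have many large prime factors, and let $\Lambda$ be the set of squares of units modulo $q$. A very long average of a $q$-periodic function, starting at $x$, is essentially its mean over $x+\Lambda$. Take an interval $I\subset\Z_q$ much shorter than the typical gap in $\Lambda$, and put
$$h=|\Lambda|\1_I,\qquad H=I-\Lambda.$$
The long averages of $h$ are then at least about $1$ on $H$, and $\E h\approx\P(H)$.

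Now let $f$ be a cover which uses only averages that are short compared with $I$. Delete $f$ on the ``holes'' $H$ and add $hg$, where $g$ is a nearly optimal cover which uses only very long averages. Points away from $H$ keep their old averages. Points of $H$ are served by $hg$, at a cost of about $c\,\P(H)$.

This repair is more than we need. A long average starting in $H$ spends most of its time outside $H$, where $f$ is still present. So we may \emph{halve $hg$ wherever $f\ge1$}, and save about $\frac c2\P(H)\P(f\geq1)$.

Start from $f=1$ and repeat. Without the saving, each step would multiply the excess $\E f-c$ by $1-\P(H)$, which is also the factor by which our lower bound for $\P(f\ge1)$ shrinks. With the saving, the ratio of these two quantities drops by about $\frac c2\P(H)$ at every step. If $c>0$, the excess eventually becomes negative, which is impossible.

\section{Main Theorem}

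\begin{definition}
Let $q_1,q_2,\dots>1$ be pairwise coprime integers, and let $\Lambda_{q_j}\subset\Z_{q_j}$ be nonempty sets. Let $\Qset$ be the set of finite products of distinct $q_j$, including $1$. For $Q\in\Qset$ and $m\in\Z$, put
\begin{align*}
\Lambda_Q&:=\{a\in\Z_Q: a\in\Lambda_{q_j}\text{ whenever }q_j\mid Q\},\\
\delta_Q(m)&:=\Pr(a+m\notin\Lambda_Q),\\
\delta'_Q(m)&:=\Pr(a-b+m\notin\Lambda_Q),
\end{align*}
where in the last two lines $a$ and $b$ are independent and uniform in $\Lambda_Q$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\{n_k\}\subset\N$ be increasing and let $\beta>0$. Suppose that
\begin{align}
\sum_j\delta_{q_j}(m)&=\infty&&\text{for all }m\in\Z\setminus\{0\},\label{eq:gap}\\
\sum_j\delta'_{q_j}(m)&=\infty&&\text{for all }m\in\Z,\label{eq:diff}\\
\liminf_{N\to\infty}\frac1N\big|\{k\le N:n_k\equiv a \bmod Q\}\big|&>\frac{\beta}{|\Lambda_Q|}&&\text{for all }Q\in\Qset,\ a\in\Lambda_Q.\label{eq:equi}
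\end{align}
Then for every $\varepsilon>0$ and every infinite $\S\subset\N$ there is a periodic $f:\Z\to[0,\infty)$ with $\E f<\varepsilon$, such that each $x\in\Z$ satisfies $A_Nf(x)\ge\beta$ for some $N\in\S$.
\end{theorem}

\begin{remark}
Take $\varepsilon=\beta/C$ and $X=\Z_T$, where $T$ is a period of $f$. The maximal function has weak $L^1$ norm at least $\beta$, so \eqref{eq:weak} holds.
\end{remark}

One lemma will verify \eqref{eq:gap} and \eqref{eq:diff} for both the powers and the primes.

\begin{lemma}\label{lem:residues}
Let $d\ge1$, let $p>d+1$ be a prime with $p\equiv1\bmod d$, and let $\Lambda_p$ be the group of nonzero $d$th powers modulo $p$. Put $\kappa=(1-\P(\Lambda_p))/d$. Then $\delta_p(m)\ge\kappa$ if $p\nmid m$, and $\delta'_p(m)\ge\kappa/2$ for every $m$.
\end{lemma}

\begin{proof}
From $\delta_p(m)=|\Lambda_p\setminus(\Lambda_p-m)|/|\Lambda_p|$ we see that $\delta_p$ is subadditive, that $\delta_p(0)=0$, and that $\delta_p(zm)=\delta_p(m)$ for $z\in\Lambda_p$. Let $p\nmid m$. The Cauchy--Davenport inequality (see \cite[Chapter 5]{TV}) says that $|U+V|\ge\min(p,|U|+|V|-1)$ for nonempty $U,V\subset\Z_p$. Since $d|\Lambda_p|+1=p$, it shows, as in Waring's problem modulo $p$, that every $y\in\Z_p$ is a sum of $d$ elements of $m\Lambda_p\cup\{0\}$. Hence $\delta_p(y)\le d\,\delta_p(m)$. The mean of $\delta_p(y)$ over $y\in\Z_p$ is $1-\P(\Lambda_p)$, which gives the first bound.

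For any $m$, the number $\delta'_p(m)$ is the mean of $\delta_p(m-b)$ over $b\in\Lambda_p$. At most one of these $|\Lambda_p|\ge2$ values of $b$ is congruent to $m$, which gives the second bound.
\end{proof}

\begin{claim}
Theorem \ref{thm:arith} and Corollary \ref{cor:bad} follow from Theorem \ref{thm:main}.
\end{claim}

\begin{proof}
We take $\beta=1/2$. For the primes, let $q_j$ run through the odd primes and use Lemma \ref{lem:residues} with $d=1$. Then $\kappa=1/q_j$, so \eqref{eq:gap} and \eqref{eq:diff} follow from $\sum1/q_j=\infty$. Here $\Lambda_Q$ is the group of units modulo $Q$, and the limit in \eqref{eq:equi} is $1/|\Lambda_Q|$ by the prime number theorem for arithmetic progressions.

For the $d$th powers, choose distinct primes $q_j>d+1$ with $q_j\equiv1\bmod d$ and $\sum1/q_j<1/2$, and take $\Lambda_{q_j}$ as in the lemma. Now $\kappa\ge1/(2d)$, which gives \eqref{eq:gap} and \eqref{eq:diff}. The map $k\mapsto k^d$ is a homomorphism from the units modulo $Q$ onto $\Lambda_Q$, so the limit in \eqref{eq:equi} is $\phi(Q)/(Q|\Lambda_Q|)$. As $\phi(Q)/Q\ge1-\sum1/q_j>1/2$, this proves Theorem \ref{thm:arith}.

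The corollary is a standard transference. Take $f$ from Theorem \ref{thm:main}, with period $T$. Only finitely many $N$ are needed in its conclusion, say those with $n_N\le R$. Let $n>R/\varepsilon$ be a multiple of $T$. In a non-atomic ergodic system, Rokhlin's lemma gives disjoint sets $V,\tau^{-1}V,\dots,\tau^{-(n-1)}V$ of total measure greater than $1-\varepsilon$. Let $\varphi_\varepsilon$ equal $f(-i)$ on $\tau^{-i}V$ for $0\le i<n$, and $0$ elsewhere. Then $\|\varphi_\varepsilon\|_1<\varepsilon$. Also $\sup_{N\in\S}A_N\varphi_\varepsilon\ge\beta$ on the levels with $i\ge R$, hence outside a set of measure less than $2\varepsilon$. By the Borel--Cantelli lemma, the integrable function $\varphi=\sum_{l\ge1}2^l\varphi_{4^{-l}}$ has $\sup_{N\in\S}A_N\varphi=\infty$ almost everywhere.
\end{proof}

LaVictoire's general criterion \cite[Theorem 3.1]{L} has the conclusion \eqref{eq:weak}, for all $C$ and $\S$. With $s_j:=1/\P(\Lambda_{q_j})$, its hypotheses include \eqref{eq:equi} and the following:
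\begin{itemize}
\item[(a)] $s_j\to\infty$;
\item[(b)] $\liminf_j\P\big(\Lambda_{q_j}+(0,\gamma s_j)\big)=\gamma-o(\gamma)$ as $\gamma\to0$;
\item[(c)] there is $\alpha>0$ such that, for each small $\gamma>0$ and all large $j$, a proportion greater than $5\alpha$ of the pairs $(a,b)\in\Lambda_{q_j}\times\Lambda_{q_j}$ have $a-b$ at distance greater than $\gamma s_j$ from $\Lambda_{q_j}$ in $\Z_{q_j}$.
\end{itemize}
Its other hypotheses concern further moduli, which we do not need.

\begin{claim}
Conditions \textup{(a)--(c)} imply \eqref{eq:gap} and \eqref{eq:diff}. Thus Theorem \ref{thm:main} contains \cite[Theorem 3.1]{L}.
\end{claim}

\begin{proof}
Fix $m$ and a small $\gamma$. For large $j$ we have $\gamma s_j\ge|m|$, so (c) gives $\delta'_{q_j}(m)>5\alpha$. This proves \eqref{eq:diff}.

For \eqref{eq:gap} we may take $m>0$, since $\delta_{q_j}$ is even. Assign each point of $\Lambda_{q_j}+(0,\gamma s_j)$ to the last $a\in\Lambda_{q_j}$ strictly before it. Each $a$ receives at most $\gamma s_j$ points, and at most $m$ points if $a+m\in\Lambda_{q_j}$. Therefore
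$$\P\big(\Lambda_{q_j}+(0,\gamma s_j)\big)\le\gamma\,\delta_{q_j}(m)+m/s_j,$$
and (a) and (b) give $\liminf_j\delta_{q_j}(m)>0$.
\end{proof}

\section{The Inductive Step}

From now on we assume the hypotheses of Theorem \ref{thm:main}, and $\S$ always denotes an infinite subset of $\N$. If $w$ has a period $Q\in\Qset$, put
$$Bw(x):=\frac1{|\Lambda_Q|}\sum_{a\in\Lambda_Q}w(x+a).$$
For coprime $T,q\in\Qset$, the Chinese remainder theorem identifies $\Lambda_{Tq}$ with $\Lambda_T\times\Lambda_q$. It follows that $Bw$ does not depend on the choice of period, and that
\begin{equation}\label{eq:crt}
B(uv)=Bu\cdot Bv,\qquad \E(uv)=\E u\cdot\E v\qquad\text{if $u,v$ have coprime periods in $\Qset$.}
\end{equation}
By \eqref{eq:equi}, for each $Q\in\Qset$ there is a number $N(Q)$ such that
\begin{equation}\label{eq:long}
A_Nw\ge\beta Bw\qquad\text{for all $N\ge N(Q)$ and all $Q$-periodic $w\ge0$.}
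\end{equation}

\begin{definition}
Let $Q\in\Qset$. A \emph{$(Q,\S)$-cover} is a function $f\ge0$, with some period in $\Qset$, such that for every $x\in\Z$ there is an $N\in\S$ with
\begin{equation}\label{eq:cover}
A_N(wf)(x)\ge\beta Bw(x)\qquad\text{for all $Q$-periodic $w\ge0$.}
\end{equation}
We call such an $N$ a \emph{witness} for $f$ at $x$. Set
$$c:=\sup_{Q,\S}\ \inf\{\E f: f\text{ is a $(Q,\S)$-cover}\}.$$
\end{definition}

Every translate of a $(Q,\S)$-cover is again one, since $A_N$ and $B$ commute with translations. By \eqref{eq:long} the constant $1$ is always a cover, so $c\le1$. Taking $w=1$ in \eqref{eq:cover}, we see that Theorem \ref{thm:main} will follow once we show that $c=0$.

\begin{proposition}\label{prop:step}
For each $c'>c$ there is $\eta_0>0$ with the following property. Given any $Q$, $\S$ and any $(Q,\S)$-cover $f$, there are a $(Q,\S)$-cover $F$ and a number $\eta\in[\eta_0,\frac12]$ such that
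\begin{align}
\P(F\ge1)&\ge(1-\eta)\,\P(f\ge1),\label{eq:level}\\
\E F&\le(1-\eta)\,\E f+\eta c'\big(1-\tfrac12\P(f\ge1)\big).\label{eq:mean}
\end{align}
\end{proposition}

\begin{claim}
Theorem \ref{thm:main} follows from Proposition \ref{prop:step}.
\end{claim}

\begin{proof}
Suppose that $c>0$, and fix $c'$ with $c<c'<c+4^{-5/c}$. Let $Q$ and $\S$ be arbitrary. Starting from $f_0=1$, apply the proposition repeatedly to obtain $(Q,\S)$-covers $f_1,f_2,\dots$ and numbers $\eta_1,\eta_2,\ldots\in[\eta_0,\frac12]$. Put
$$\rho_i=(1-\eta_1)\cdots(1-\eta_i),\qquad\sigma_i=\eta_1+\dots+\eta_i,$$
with $\rho_0=1$. By \eqref{eq:level} we have $\P(f_i\ge1)\ge\rho_i$, so \eqref{eq:mean} gives
$$\E f_i-c'\le(1-\eta_i)(\E f_{i-1}-c')-\frac c2\,\eta_i\rho_{i-1}.$$
Dividing by $\rho_i=(1-\eta_i)\rho_{i-1}$ and iterating, we get
$$\frac{\E f_i-c'}{\rho_i}\le\frac{\E f_{i-1}-c'}{\rho_{i-1}}-\frac c2\,\eta_i\le\dots\le1-\frac c2\,\sigma_i.$$
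Since every $\eta_i\ge\eta_0$, there is a first $i$ with $\sigma_i\ge4/c$, and for this $i$ we have $\sigma_i\le5/c$. As $1-\eta\ge4^{-\eta}$ on $[0,\frac12]$, it follows that
$$\E f_i\le c'-\rho_i\le c'-4^{-5/c}.$$
The right side is smaller than $c$ and does not depend on $Q$ or $\S$. This contradicts the definition of $c$.
\end{proof}

\section{Constructing the Holes}

The next lemma provides the set $H$ and the function $h$ of Section 2. It is the only place where \eqref{eq:gap} and \eqref{eq:diff} are used.

\begin{lemma}\label{lem:holes}
Let $0<\gamma\le\frac1{20}$, $R\in\N$ and $T\in\Qset$. There are $q\in\Qset$ coprime to $T$, a set $H\subset\Z_q$ and a function $h\ge0$ on $\Z_q$ such that
\begin{equation}\label{eq:size}
\gamma/4\le(1-10\gamma)\,\E h\le\P(H)\le\gamma,
\end{equation}
and
\begin{equation}\label{eq:holes}
Bh(x)\ge1\quad\text{and}\quad B\1_H(x)\le\tfrac12\qquad\text{whenever $[x,x+R]$ meets $H$.}
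\end{equation}
\end{lemma}

\begin{proof}
Fix an integer $L\ge R/\gamma$. Let $q$ be the product of those of $q_1,\dots,q_l$ which do not divide $T$, write $\Lambda=\Lambda_q$, and let $a,b$ be independent and uniform in $\Lambda$. By the Chinese remainder theorem, \eqref{eq:gap} and \eqref{eq:diff}, as $l\to\infty$ we have
\begin{align*}
\Pr(a+m\in\Lambda)&=\prod_{q_j\mid q}\big(1-\delta_{q_j}(m)\big)\to0\qquad(m\ne0),\\
\Pr(a-b+m\in\Lambda)&=\prod_{q_j\mid q}\big(1-\delta'_{q_j}(m)\big)\to0\qquad(m\in\Z).
\end{align*}
The first limit says that the gap in $\Lambda$ following $a$ tends to infinity in probability. So the mean gap, which is $1/\P(\Lambda)$, tends to infinity too. We can therefore fix $l$ so that $L\,\P(\Lambda)\le\gamma$ and
\begin{equation}\label{eq:sparse}
\Pr\big(a+m\in\Lambda\text{ for some }0<|m|<L\big)\le\gamma,\qquad
\Pr\big(a-b+m\in\Lambda\text{ for some }|m|<L\big)\le\gamma.
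\end{equation}

Choose $M\in\N$ with $\gamma/2\le ML\,\P(\Lambda)\le\gamma$. Let $t_1,\dots,t_M$ be uniform in $\Z_q$, independent of each other and of $a,b$. With $I=\{0,\dots,L-1\}\subset\Z_q$, define
$$h:=|\Lambda|\sum_{r=1}^M\1_{t_r+I},\qquad J_{r,a}:=t_r-a+I\quad(1\le r\le M,\ a\in\Lambda),$$
and let $U$ be the union of all the intervals $J_{r,a}$. Then $\E h=ML\,\P(\Lambda)\in[\gamma/2,\gamma]$. Also $Bh\ge1$ on $U$, because $h(x+a)\ge|\Lambda|$ for $x\in J_{r,a}$. Call the pair $(r,a)$ \emph{good} if
\begin{itemize}
\item[(i)] $J_{r,a}$ is disjoint from $J_{r',a'}$ for all $(r',a')\ne(r,a)$, and
\item[(ii)] $J_{r,a}+b$ meets $U$ for at most half of the $b\in\Lambda$.
\end{itemize}

Fix $r$, and let $a,b$ be random. Given $t_r$, $a$ and $b$, each $J_{r',a'}$ with $r'\ne r$ is placed uniformly in $\Z_q$. So the probability that one of these meets $J_{r,a}$ is at most $M|\Lambda|\cdot2L/q\le2\gamma$, and the same holds for $J_{r,a}+b$. Now take $r'=r$. If $J_{r,a'}$ meets $J_{r,a}$ and $a'\neq a$, then $a'=a+m$ with $0<|m|<L$. If $J_{r,a'}$ meets $J_{r,a}+b$, then $a'=a-b+m$ with $|m|<L$. Thus \eqref{eq:sparse} gives
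$$\Pr\big(\text{(i) fails}\big)\le3\gamma,\qquad\Pr\big(J_{r,a}+b\text{ meets }U\big)\le3\gamma.$$
By Markov's inequality, (ii) fails with probability at most $6\gamma$. Hence we can fix $t_1,\dots,t_M$ so that at least $(1-9\gamma)M|\Lambda|$ pairs are good.

Remove the first $R$ points from each $J_{r,a}$ with $(r,a)$ good, and let $H$ be the union of the shortened intervals. They are disjoint by (i), and $L-R\ge(1-\gamma)L$, so
$$(1-9\gamma)(1-\gamma)\,\E h\le\P(H)\le\E h.$$
This gives \eqref{eq:size}. If $[x,x+R]$ meets $H$, then $x\in J_{r,a}$ for some good pair. Hence $Bh(x)\ge1$, and $B\1_H(x)\le B\1_U(x)\le\frac12$ by (ii).
\end{proof}

\section{Proof of the Inductive Step}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Choose $0<\gamma\le\frac1{20}$ with $(1-10\gamma)c'>c$, and set $\eta_0=\gamma/4$.

Let $f$ be a $(Q,\S)$-cover, and let $T\in\Qset$ be a period of $f$ which is a multiple of $Q$. Condition \eqref{eq:cover} depends on $x$ only modulo $T$, so there is an $R$ such that $f$ has a witness $N$ with $n_N\le R$ at every point. Take $q$, $H$ and $h$ from Lemma \ref{lem:holes}, and put
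$$\eta:=\P(H)\in[\eta_0,\tfrac12],\qquad\psi:=1-\tfrac12\1_{\{f\ge1\}},\qquad\S':=\{N\in\S:N\ge N(Tq)\}.$$
Note that $\psi$ is $T$-periodic and that $\frac12f+\psi\ge1$.

By the definition of $c$, there is a $(Tq,\S')$-cover $g$ with $\E g\le(1-10\gamma)c'$. The average of $\E(\psi hg)$ over the translates of $g$ is $\E(\psi h)\,\E g$. Replacing $g$ by a translate, we may thus assume that $\E(\psi hg)\le\E(\psi h)\,\E g$. Define
\begin{equation}\label{eq:F}
F:=f\1_{H^c}+\psi hg.
\end{equation}
This function is nonnegative, and it has a period in $\Qset$ because $\Qset$ is closed under least common multiples.

Since $T$ and $q$ are coprime, \eqref{eq:crt} and \eqref{eq:size} give
\begin{align*}
\P(F\ge1)&\ge\P\big(\{f\ge1\}\cap H^c\big)=(1-\eta)\,\P(f\ge1),\\
\E F&\le(1-\eta)\,\E f+\E\psi\cdot\E h\cdot\E g\le(1-\eta)\,\E f+\eta c'\,\E\psi.
\end{align*}
These are \eqref{eq:level} and \eqref{eq:mean}. It remains to find a witness for $F$ at each $x\in\Z$.

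If $[x,x+R]$ misses $H$, then $F\ge f$ on this interval. So a witness for $f$ at $x$ with $n_N\le R$ is also a witness for $F$.

If $[x,x+R]$ meets $H$, let $N\in\S'$ be a witness for $g$ at $x$. For any $Q$-periodic $w\ge0$, the functions $wf\1_{H^c}$ and $w\psi h$ are $Tq$-periodic. Apply \eqref{eq:long} to the first, and use the second as the weight in \eqref{eq:cover} for $g$. Together with \eqref{eq:crt} and \eqref{eq:holes}, this gives
\begin{align*}
\beta^{-1}A_N(wF)(x)&\ge B(wf\1_{H^c})(x)+B(w\psi h)(x)\\
&=B(wf)(x)\,B\1_{H^c}(x)+B(w\psi)(x)\,Bh(x)\\
&\ge B\big(w(\tfrac12f+\psi)\big)(x)\ \ge\ Bw(x).
\end{align*}
So $N$ is a witness for $F$ at $x$, and $F$ is a $(Q,\S)$-cover.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\section{Remarks on the Proof}

We close by recording what is inherited from \cite{BM,L}, and why the other parts of those proofs can be dropped.

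\begin{itemize}
\item Apart from the factor $\psi$, both terms of \eqref{eq:F} have counterparts in \cite{BM,L}. So does the fact that $f\1_{H^c}$ contributes to averages starting in $H$. There, such contributions are accumulated in a random variable, and many independent copies are needed to turn its large mean into a large level set. Here each contribution is used at once to lower the cost of the repair, so no distribution has to be tracked.

\item The average $Bf$ may be very irregular. In \cite{L} it is regularized by a random periodic rearrangement, which requires a second sequence of moduli. We use the pointwise inequality $\frac12f+\psi\ge1$ instead, and this survives any averaging.

\item The weights in \eqref{eq:cover} allow a cover to be multiplied by a periodic function. They replace the local periodicity condition and the restriction lemma of \cite{L}. Shortening the intervals in Lemma \ref{lem:holes} ensures that every point affected by the deletion is repaired, so there are no exceptional sets.

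\item Enlarging a small set by random translates is a familiar device, used for instance in Stein's maximal principle \cite{S}. It lets us keep $L$ fixed as $q$ grows and still have $\P(H)\ge\gamma/4$. We therefore need information about $\Lambda_q$ only at bounded distances, rather than at the scale of its mean gap. This is why Lemma \ref{lem:residues} can replace \cite{H,GK}.
\end{itemize}

\end{document}
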